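# Smooth Hilbert components of unions of linear spaces

Claude

*Autonomous unpublished manuscript*

## Introduction

We work over an algebraically closed field $k$ of characteristic zero. Fix integers $n\ge c_1\ge\dots\ge c_r\ge2$. Let $H(\mathbf c;n)$ be the closure, with its reduced structure, in the Hilbert scheme of $\mathbb P^n$ of the set of unions of $r$ general linear spaces of codimensions $c_1,\dots,c_r$. It is an irreducible component (§1).

**Known results.**

- Chen, Coskun and Nollet [CCN] proved that $H(2,2;n)$ is the Hilbert square of the Grassmannian. They asked which components with $r=2$ are smooth.
- Ramkumar [R1] proved that all of them are, even in characteristic $\ne2$. Each is an iterated blow-up of a product or symmetric square of Grassmannians, or a bundle with such fibres over the Grassmannian of linear spans.
- Hilbert schemes of points in $\mathbb P^2$ are smooth [F], and so is that of three points in $\mathbb P^n$. That of four points in $\mathbb P^3$ is singular [K]. So is that of two points and a positive-dimensional linear space [R2, Theorem A(vii)].

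Other later work classifies the Hilbert schemes that are smooth as a whole [SS], or treats pairs of lines on cubics [Z]. I know of no smoothness result for $r\ge3$ except for points.

**New results.** We extend Ramkumar's smoothness theorem to a complete classification, for any number of linear spaces of any dimensions.

**Theorem 1.** *$H(\mathbf c;n)$ is smooth if and only if one of the following holds:*

1. *$r\le2$;*
2. *$n=2$;*
3. *$\mathbf c=(n,n,n)$;*
4. *$\mathbf c=(c,2,2)$ with $c\neq3$.*

For example, if $r\geq 3$ and $1\le a\le n-2$, the component of $r$ general $a$-planes is smooth exactly when $r=3$ and $a=n-2$. Case 4 and the converse are new, apart from the singular examples above.

Put $W=H^0(\mathbb P^n,\mathcal O(1))$ and $X=\mathrm{Gr}(2,W)$, and let $X^{[3]}$ be the Hilbert scheme of three points on $X$. Let $Y\subset X^{[3]}$ consist of the subschemes of the planes $\mathrm{Gr}(2,U)$ with $\dim U=3$. Let $\Sigma$ consist of the non-curvilinear subschemes of the planes $\{V:\ell\subset V\subset U'\}$ with $\dim\ell=1$ and $\dim U'=4$.

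**Theorem 2.** *Let $n\ge3$.*

*(a) $Y$ and $\Sigma$ are smooth and disjoint, and $H(2,2,2;n)\cong \mathrm{Bl}_{Y\sqcup\Sigma}X^{[3]}$. In particular, the component of three skew lines in $\mathbb P^3$ is smooth.*

*(b) For $4\le c\le n$, the component $H(c,2,2;n)$ is smooth and has a birational morphism to $H(2,2;n)\times\mathrm{Gr}(c,W)$.*

*(c) $H(3,2,2;n)$ is not normal.*

We use [R1] for $r=2$, and we borrow from it the idea of testing an embedding at Borel-fixed points. We do not address the Mori dream property.

## 1. Preliminaries

Put $N=n+1$ and $S=\mathrm{Sym}\,W$. A subspace $V_i\subset W$ of dimension $c_i$ generates the ideal $I_i$ of a linear space $\Lambda_i$. For $A\subset[r]$ put $V_A=\sum_{i\in A}V_i$. Call the tuple $V_\bullet$ *good* if
$$\dim V_A\ge\min\Big(N,\ 1+\sum_{i\in A}(c_i-1)\Big)\quad\text{for all }A\ne\emptyset .$$

By Conca and Tsakiris [CT], the ideal $I_1\cdots I_r$ has a linear resolution with $\sum\beta_jz^j=\sum_x(1+z)^{|x|}$. The sum runs over the $x\in\mathbb N^r$ with $\sum_{i\in A}x_i<\dim V_A$ for all $A\neq\emptyset$. For a good tuple, the Hilbert series of $I_1\cdots I_r$ is therefore
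$$t^r\sum_{0\le x_i<c_i,\ |x|<N}(1-t)^{|x|-N}.\tag{1}$$

For general tuples the product defines the reduced union. So products give a dominant morphism from the variety of good tuples to $H=H(\mathbf c;n)$. It is unramified where no $\Lambda_i$ contains another.

For a general union $Z$, the sheaf $\mathcal Hom(\mathcal I_Z,\mathcal O_{\Lambda_i})$ is reflexive on $\Lambda_i$. It equals the normal bundle of $\Lambda_i$ outside codimension two, hence everywhere. Thus $h^0(N_Z)\le\sum h^0(N_{\Lambda_i})=\dim H$, and $H$ is a component.

We use four standard facts.

**(T1)** Let $\phi:A\to B$ be a dominant morphism of varieties with $B$ smooth. Where $\phi$ is unramified, $A$ is smooth and $\phi$ is étale. If $A$ is smooth and $\phi$ is generically finite, the ramification locus is empty or of pure codimension one.

**(T2)** The fixed locus of a torus on a smooth projective variety is smooth. For $\mathbb G_m$, the limits of general points are dense in one of its components [BB].

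**(T3)** Let $\phi:A\to B$ be proper and equivariant for a connected group. Suppose every nonempty closed invariant subset of $A$ contains a fixed point. If $\phi$ is unramified at the fixed points and separates them, it is a closed immersion. Indeed, the ramification locus is closed and invariant, so it is empty. Then $\phi$ is finite, and the same argument applies to the union of the fibres with at least two points.

**(T4)** Over an integral base, a family of graded modules with constant Hilbert function is flat. If $\mathcal I$ defines a flat family, an inclusion $\mathcal I'\subset\mathcal I$ that holds generically holds everywhere.

Now delete one entry $c$ of $\mathbf c$, and let $H'$ be the resulting component. Let
$$\tilde H\subset H'\times\mathrm{Gr}(c,W)\times H$$
be the closure of the general triples $(Z,\Lambda,Z'=Z\cup\Lambda)$. By (T4), $\mathcal I_\Lambda\mathcal I_Z\subset\mathcal I_{Z'}\subset\mathcal I_Z$ on $\tilde H$. So $\tilde H$ is also the closure of its general points in the relative Quot scheme of $\mathcal I_Z|_\Lambda$. The quotient $\mathcal Q=\mathcal I_Z/\mathcal I_{Z'}$ has support $\Lambda$, by its Hilbert polynomial.

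**Lemma 1.1.** *(a) The map $\tilde H\to H$ is unramified wherever $\Lambda$ contains no associated point of $Z$.*

*(b) If $H$ is smooth, so is $H'$.*

*Proof.* (a) Take a first-order deformation that keeps $Z'$ constant. The deformation of $Z$ is a homomorphism $\mathcal I_Z\to\mathcal O_Z$ vanishing off $\Lambda$, so it is zero. Hence $\mathcal Q$ is constant. The derivatives of the equations of $\Lambda$ then annihilate $\mathcal Q$, so they vanish on $\Lambda$.

(b) Given $Z$, a general $\Lambda$ is cut out by an $\mathcal O_Z$-regular sequence. So it contains no associated point of $Z$, and $\mathcal I_Z|_\Lambda$ is flat near $(Z,\Lambda)$. There $\tilde H\to H'\times\mathrm{Gr}(c,W)$ is an isomorphism. Apply (a) and (T1). ∎

## 2. A local model

Let $F=k^2$, with determinant form $[\ ,\ ]$. Let $W'$ be a vector space of dimension $m\ge1$, and put $R=\mathrm{Sym}\,W'$. All operations on $F$ are extended $R$-linearly.

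We consider triples $(f,u,v)$, where $u,v\in F\otimes W'$ and $f$ is a form on $F$ of degree $\nu$. The cases $\nu=2$ and $\nu=3$ run in parallel.

**Case $\nu=2$.** Write $f(e)=[e,\epsilon e]$ with $\epsilon$ traceless, so that $\epsilon^2=\delta$ is a scalar. Let $E$ be the free $R$-module on symbols $\mathsf A,\mathsf B,\mathsf C,\mathsf D$ of degree two. Put $\mu(e,e')=[e,\epsilon e']\,\mathsf D$.

**Case $\nu=3$.** Write elements of $\mathcal A=k\oplus F$ as $a=\tau(a)+a_0$. There is a unique commutative algebra structure on $\mathcal A$ for which $F$ is the trace-zero part and $f(e)=[e,(e^2)_0]$. Moreover, $(ee')_0$ is linear in $f$ and $\tau(ee')$ is quadratic in $f$ [M]. Let $E\subset R[x,y]$ be the free module on $1,x,y,\mathsf A=x^2,\mathsf B=xy,\mathsf C=y^2$. Put
$$\mu(e,e')=\tau(ee')[u,v]+[(ee')_0,v]\,x+[u,(ee')_0]\,y .$$

In both cases define
$$g_1(e)=[e,v]\mathsf A+[u,e]\mathsf B-\mu(e,u),\qquad g_2(e)=[e,v]\mathsf B+[u,e]\mathsf C-\mu(e,v).$$
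This gives a map $g:R(-3)^4\to E$ with the syzygy $g_1(v)=g_2(u)$. Cramer's rule $[u,v]e=[e,v]u+[u,e]v$ shows that the image of $g$ is killed by the substitution
$$(\mathsf A,\mathsf B,\mathsf C,\mathsf D)=([u,\epsilon u],[u,\epsilon v],[v,\epsilon v],[u,v])\tag{2}$$
if $\nu=2$, and by $(x,y)=(u,v)\in(\mathcal A\otimes R)^2$ if $\nu=3$. The construction is equivariant for $\mathrm{GL}(F)$, for $\mathrm{GL}(W')$, and for $\mathrm{GL}_2$ acting on the pair $(u,v)$.

Let $T$ be the open set of triples for which no $e\neq0$ satisfies both $f(e)=0$ and $u,v\in e\otimes W'$. Equivalently, the coefficients of $u,v$ generate the $k[\epsilon]$-module $F$, respectively the algebra $\mathcal A$. So $T$ is a principal $\mathrm{GL}(F)$-bundle over a smooth variety $Q$, described as follows.

- If $\nu=2$, put $\mathcal A_\delta=k[\epsilon]/(\epsilon^2-\delta)$. Then $Q$ parametrizes a scalar $\delta$ and a two-dimensional quotient module of $\mathcal A_\delta^{2m}$ on which $\epsilon$ is traceless. It is projective over the $\delta$-line.
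- If $\nu=3$, then $Q$ is the Hilbert scheme of three points in $W'\oplus W'$ with centre of mass zero.

Define two subvarieties of $T$:
$$Y=\{\text{the four entries of }u,v\text{ span a line in }W'\},$$
$$\Sigma=\{f=0,\ \ u,v\text{ are linearly dependent over }k\}.$$
They are smooth, since they are given by rank-one conditions and the linear condition $f=0$. They are disjoint by the definition of $T$. For $m\ge2$, let $\hat T$ be the blow-up of $Y\sqcup\Sigma$. For $m=1$, put $\hat T=T$. Put $\hat Q=\hat T/\mathrm{GL}(F)$.

**Lemma 2.1.** *The map $g$ has rank three over $R$ at every point of $T\setminus\Sigma$.*

*Proof.* The syzygy bounds the rank by three. If $[u,v]\ne0$, the $(\mathsf A,\mathsf B,\mathsf C)$-components of $g_1(u),g_1(v),g_2(v)$ are independent. If $[u,v]=0$, unique factorization leaves two cases.

In the first case $u=\alpha e$ and $v=\beta e$, with $f(e)\ne0$. Then $\mu(e,e)\ne0$. The elements $g_1(e),g_2(e)$ equal $-\alpha\mu(e,e),-\beta\mu(e,e)$. For $e'\notin ke$, the elements $g_1(e'),g_2(e')$ have independent $(\mathsf A,\mathsf B,\mathsf C)$-components.

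In the second case we may assume, using $\mathrm{GL}_2$, that $v=0$ and that the entries of $u$ are independent. Then
$$g_1(e)=[u,e]\mathsf B-\mu(e,u),\qquad g_2(e)=[u,e]\mathsf C .$$
Also $\mu(u,u)=f(u)\mathsf Z$, where $\mathsf Z=\mathsf D$ if $\nu=2$ and $\mathsf Z=y$ if $\nu=3$. So the rank is three unless $f=0$. ∎

For $m=1$, the lemma shows that $M=\operatorname{coker}g$ is flat over $T$, with relation module $\mathcal N=\operatorname{im}g$.

**Proposition 2.2.** *For $m\geq2$, there is a flat family $M=E/\mathcal N$ over $\hat T$ that equals $\operatorname{coker}g$ off the exceptional divisors. At every point:*

1. *$\mathcal N$ is generated in degrees $\ge3$ and has Hilbert series $(4t^3-t^4)/(1-t)^m$;*
2. *$M$ has no nonzero finite-length submodule in degrees $\ge3$.*

*Moreover, $\mathcal N$ embeds each fibre of $\hat T\to T$ in a product of Grassmannians.*

*Proof.* Off $Y\cup\Sigma$ the entries of the syzygy have no common factor. By Lemma 2.1 it generates $\ker g$, which gives (1).

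*Near a point of $Y$.* Let $z$ be an entry of $(u,v)$ that is nonzero at the point, and let $W''$ be a complement of $kz$. After a change of generators, the syzygy reads
$$zn_0+\psi_1n_1+\psi_2n_2+\psi_3n_3=0,\qquad\psi_i\in W'' .$$
The coefficients of the $\psi_i$ generate the ideal of $Y$, and $n_0$ vanishes on $Y$. On $\hat T$, divide $n_0$ and $\psi$ by a local equation of the exceptional divisor. This gives
$$z\hat n_0+\sum\hat\psi_in_i=0,\qquad \hat\psi\neq0.\tag{3}$$
Let $\mathcal N$ be generated by $\hat n_0,n_1,n_2,n_3$. The last three are independent by Lemma 2.1, and the entries of (3) have no common factor. So (1) holds. On an exceptional fibre, $\hat n_0$ depends linearly and injectively on $\hat\psi$, modulo $\langle n_1,n_2,n_3\rangle$.

*Near a point of $\Sigma$.* We may take the point to be $(0,u,0)$. There
$$\operatorname{im}g=(u_1,u_2)\mathsf B\oplus(u_1,u_2)\mathsf C,\tag{4}$$
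where $u_1,u_2$ are the entries of $u$. The element $h=g_1(u)=[u,v]\mathsf A-\mu(u,u)$ vanishes on $\Sigma$. Its derivative at the point is
$$[u,\dot v]\,\mathsf A-\dot f(u)\,\mathsf Z .$$
This is injective on the normal space of $\Sigma$, whose coordinates are $\dot f$ and $\dot v$ modulo $ku$. Divide $h$ by a local equation of the exceptional divisor, and adjoin the result $\hat h$ to $\operatorname{im}g$. Over our point, $\mathcal N$ is the direct sum of (4) and $R\hat h\cong R(-4)$. So (1) holds, and $\hat h$ embeds the exceptional fibre linearly.

The local families are flat by (T4). They glue because they agree generically. In each case $M$ has a free resolution of length two whose last term is generated in degree four. So $M$ has positive depth if $m\ge3$, and its socle lies in degree two if $m=2$. This proves (2). ∎

For $\nu=3$, put $S=R[x,y]$. Evaluate the characteristic polynomial of $\alpha u+\beta v\in\mathcal A\otimes R$ at $\alpha x+\beta y$. The coefficients in $\alpha,\beta$ are four *norm cubics*, which express $x^3,x^2y,xy^2,y^3$ as elements of $E$. Let $J\subset S$ be generated by them and by $\mathcal N$. Then $M\to S/J$ is surjective.

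Suppose $m\ge2$. At a general point, $J$ vanishes on the union of the three linear spaces determined by $(\mathcal A,u,v)$. By (1), this union has the same Hilbert polynomial as $M$, because
$$1-t^3(2-t)^3=(1-t)^2(1+2t+3t^2-4t^3+t^4).$$
By semicontinuity, the kernel of $M\to S/J$ has finite length at every point. It lies in degrees $\ge3$, so it is zero. Thus $S/J=M$ is flat and $\mathcal N=J\cap E$.

Define $\Phi$ on $\hat Q$ by
$$\Phi=(\delta,\widetilde M)\in\mathbb A^1\times\mathrm{Quot}(\widetilde E)\quad(\nu=2),\qquad \Phi=[J]\in\mathrm{Hilb}(\mathbb P^{m+1})\quad(\nu=3).$$

**Lemma 2.3.** *If $m=1$, the variety $Q$ is embedded by $(\delta,\mathcal N_3)$ for $\nu=2$, and by $J_3$ for $\nu=3$.*

*Proof.* For $\nu=2$, the space $\mathcal N_3$ is the hyperplane dual to the point (2). Where $\mathsf D\ne0$, the vectors $u,v$ give a basis of $F$, and $\mathsf A/\mathsf D,\mathsf B/\mathsf D,\mathsf C/\mathsf D$ give the matrix of $\epsilon$. Where $\mathsf A\ne0$, the vectors $u,\epsilon u$ give a basis, $\delta$ gives the matrix of $\epsilon$, and $\mathsf B/\mathsf A,\mathsf D/\mathsf A$ give $v$. The case $\mathsf C\neq0$ is symmetric. These three charts cover $Q$.

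For $\nu=3$, the seven-dimensional space $J_3$ consists of the cubics vanishing on the length-three subscheme of $\mathbb P^2$. These cubics embed $(\mathbb P^2)^{[3]}$ in a Grassmannian. ∎

Let $\Gamma$ be the product of a Borel subgroup of $\mathrm{GL}_2$, a Borel subgroup of $\mathrm{GL}(W')$, and the group $\mathbb G_m$ that scales $f$.

**Proposition 2.4.** *For $m\ge2$, the map $\Phi$ is unramified at the $\Gamma$-fixed points of $\hat Q$ and separates them.*

*Proof.* By Proposition 2.2(2), $\Phi$ determines $\mathcal N$, and also $J$ if $\nu=3$. The same holds to first order. Indeed, a first-order deformation is a degree-zero homomorphism $\mathcal N\to M$ or $J\to M$, and if it vanishes in high degrees, its image has finite length. Since the fibres of $\hat Q\to Q$ are embedded, it suffices to recover the image point, or the image tangent vector, in $Q$.

At a fixed point, the image of $(u,v):F^*\to k^2\otimes W'$ is Borel-stable and has dimension one or two. If it lies in $k^2\otimes z$, where $kz$ is the Borel-stable line, the point lies over $Y$. Otherwise it is two-dimensional and $u,v$ are dependent. In that case only the identity of $\mathrm{GL}(F)$ fixes $(u,v)$, so invariance under scaling forces $f=0$. The point then lies over the unique fixed point of $\Sigma/\mathrm{GL}(F)$. The two cases are distinguished by the $R$-rank of $R\mathcal N_3$, which is three or two.

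*Over $Y$.* Write $W'=kz\oplus W''$, and give $E$ (and $S$) the grading by degree in $W''$, which we call weight. The image of $g$ is generated in weight zero. By (3), $\hat n_0$ has weight one. Lemma 2.3, applied in weight zero, recovers the point of $Q$.

Now take a tangent vector killed by $\Phi$, and let $u'',v''$ be the $W''$-parts of $\dot u,\dot v$. The weight-one parts of $\dot g_1(e),\dot g_2(e)$ lie in the line $k\hat n_0$. Their $(\mathsf A,\mathsf B,\mathsf C)$-components are
$$[e,v'']\mathsf A+[u'',e]\mathsf B,\qquad [e,v'']\mathsf B+[u'',e]\mathsf C .$$
These are independent unless both vanish. Hence $u''=v''=0$. So the vector is tangent to the space $Q$ built from $kz$, and it vanishes by Lemma 2.3.

*Over $\Sigma$.* At $(0,u,0)$, the derivative
$$\dot g_1(e)=[e,\dot v]\mathsf A+[\dot u,e]\mathsf B-\dot\mu(e,u)$$
must lie in (4). So $\dot v=0$, and the entries of $\dot u$ lie in $\langle u_1,u_2\rangle$. Also $\dot f(u)\mathsf Z=\dot\mu(u,u)=0$, so $\dot f=0$. Thus the vector is tangent to the $\mathrm{GL}(F)$-orbit. ∎

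**Corollary 2.5.** *For $\nu=2$ and every $m\ge1$, the map $\Phi$ is a closed immersion.*

*Proof.* For $m=1$, use Lemma 2.3 and properness. In general, $\hat Q$ is projective over the $\delta$-line, which $\mathbb G_m$ contracts to $0$. So every nonempty closed $\Gamma$-stable subset meets $\delta=0$, and it contains a fixed point by Borel's theorem. Apply (T3). ∎

## 3. Proof of Theorem 2

**(a)** Write $W=\langle x,y\rangle\oplus W'$, so $m=n-1\geq2$. The subspaces $\langle x-a,y-b\rangle$, with $a,b\in W'$, form a chart of $X$. Its Hilbert scheme of three points is $(W'\oplus W')\times Q$ with $\nu=3$, the first factor being the centre of mass. Such charts cover $X^{[3]}$. In them, the loci $Y,\Sigma$ of the introduction are those of §2.

The ideals $J$ and their translates extend the natural rational map on every chart. They therefore give an equivariant surjection
$$\phi:\mathrm{Bl}_{Y\sqcup\Sigma}X^{[3]}\to H(2,2,2;n).$$

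Choose a Borel subgroup of $\mathrm{GL}(W)$ adapted to the decomposition. Its fixed points lie in $\{0\}\times\hat Q$. They are $\Gamma$-fixed, since scaling $f$ is equivalent to scaling $(u,v)$.

The subscheme determines the centre of mass, also to first order. Indeed, at the generic point of $R$ its coordinate ring is free of rank three, and the traces of $x$ and $y$ are three times the coordinates of the centre. By Proposition 2.4 and (T3), $\phi$ is an isomorphism.

**(b)** Form $\tilde H$ with $H'=H(2,2;n)=X^{[2]}$. We first show that $\tilde H$ is smooth.

Let $\mathcal B(W')$ be the affine space of triples $(\delta,u,v)$ with $u,v\in\mathcal A_\delta\otimes W'$. Taking $F=\mathcal A_\delta$ and $\nu=2$, we have a module $\operatorname{coker}g$ over it.

Let $\mathcal B^\circ\subset\mathcal B(W)$ be the open set where $u,v$ define an embedding $\operatorname{Spec}\mathcal A_\delta\to X$. The map $\mathcal B^\circ\to X^{[2]}$ is smooth and surjective. On $\mathcal B^\circ$, the quadrics (2) generate $I_1I_2$ if $\delta\ne0$. If $\delta=0$, write $u=x+a\epsilon$ and $v=y+b\epsilon$; then they generate $(x,y)^2+(xb-ya)$.

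Both kinds of ideal have Hilbert series $t^2(2-t)^2/(1-t)^N$. So does $\operatorname{coker}g$, by Proposition 2.2, since $\mathcal B^\circ$ avoids $Y\cup\Sigma$. Hence $\operatorname{coker}g$ is the universal ideal $I_Z$. In particular $\operatorname{pd}S/I_Z\le3$, so all associated points of $Z$ have codimension at most three.

By homogeneity we may fix $\Lambda$. Let $W'$ be the space of linear forms on $\Lambda$. Then $\mathcal I_Z|_\Lambda$ is the pullback of the sheaf of $\operatorname{coker}g$ under the smooth map $\mathcal B^\circ\to\mathcal B(W')$. Closures commute with smooth base change. So it suffices to prove that the closure
$$\tilde{\mathcal B}\subset\mathcal B(W')\times\mathrm{Quot}(\widetilde E)$$
of the generic graph of $\operatorname{coker}g$ is smooth.

Consider the rank-two vector bundle over $\hat Q$ with fibre $\mathrm{Hom}_{\mathcal A_\delta}(F,\mathcal A_\delta)\cong F^*$. A homomorphism $\iota$ gives the point $(\delta,\iota u,\iota v)\in\mathcal B(W')$. The coefficients of $u,v$ generate $F$, so this embeds the bundle as a closed subvariety of $\mathcal B(W')\times_{\mathbb A^1}\hat Q$.

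By Corollary 2.5, the bundle is then a smooth closed subvariety of $\mathcal B(W')\times\mathrm{Quot}(\widetilde E)$. At a general point $\iota$ is invertible, so it contains the generic graph as a dense subset. Hence it equals $\tilde{\mathcal B}$, and $\tilde H$ is smooth.

For $c\ge4$, the map $\tilde H\to H$ is unramified by Lemma 1.1. It is also injective. Indeed, $\mathcal Q$ is the largest subsheaf of $\mathcal O_{Z'}$ with support of codimension $\ge4$, and it determines $Z$ and $\Lambda$. So $\tilde H\cong H$.

**(c)** For $c=3$, the map $\tilde H\to H$ is birational. Take independent linear forms $x,y,z,w,w'$, putting $w'=0$ if $n=3$. Let
$$I_Z=(x^2,xy,y^2,xz),\qquad I_{\Lambda_t}=(x-tz,\ y-t^2w',\ w).$$
For $t\ne0$, the product $I_ZI_{\Lambda_t}$ contains $y^2z-tw'xy$, $xyz-tw'x^2$ and $xyz-t^2w'xz$. Lift the curve $(Z,\Lambda_t)$ to $\tilde H$, after a finite base change. The limiting ideal contains
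$$J'=I_Z\cdot(x,y,w)+(y^2z,\ x^2w')=(x,y)^2(x,y,z,w)+(xzw,\ x^2w').$$

With $R=S/(x,y,w)$, we have
$$I_Z/J'\cong R(-2)\oplus(R/z)(-2)^2\oplus(R/(z,w'))(-2).$$
This has the Hilbert polynomial given by $t^2(2-t)^2/(1-t)^{n-2}$, which is that of $\mathcal Q$. So $(Z,\Lambda_0,V(J'))\in\tilde H$.

By Lemma 1.1, this point is isolated in its fibre over $H$. Exchanging $z$ and $w$ fixes $J'$ and gives a second point of the fibre. The fibre is disconnected, so $H$ is not normal by Zariski's main theorem. ∎

## 4. An initial ideal, and unions containing a point

Write $W=U\oplus\langle w_1,\dots,w_s\rangle$, with $d=\dim U$. Let $\lambda(t)$ fix $U$ and send $w_j$ to $t^jw_j$. Take general $V_1,\dots,V_r$, with $r\geq2$ and $c_i\le d\le\sum c_i$. Let $\bar V_i\subset U$ be their projections, and let $\bar P\subset\mathrm{Sym}\,U$ be the product of the ideals $(\bar V_i)$.

Put $K=\ker(\bigoplus\bar V_i\to U)$, and regard its elements as columns of $r$ linear forms. The minor of the first $r-1$ rows defines a map
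$$\Delta:\textstyle\bigwedge^{r-1}K\to\mathrm{Sym}^{r-1}U .$$
Lifting a column to $\bigoplus V_i$ and adding its entries gives a general linear map $\sigma:K\to\langle w_1,\dots,w_s\rangle$. Put
$$K_j=\sigma^{-1}\langle w_{j+1},\dots,w_s\rangle,\qquad L_j=\Delta(\textstyle\bigwedge^{r-1}K_j),$$
$$\gamma_j=\#\{x\in\mathbb N^r:\ x_i<c_i,\ |x|=d-1+j\}.$$
Thus $K_1\supset K_2\supset\cdots$ is a general flag in $K$.

**Lemma 4.1.** *We have $UL_1\subset\bar P$. If $\dim L_j=\gamma_j$ for $1\le j\le s$, then*
$$\lim_{t\to0}\lambda(t)(I_1\cdots I_r)=\bar PS+\sum_jL_jw_jS.\tag{5}$$
*The right side has Hilbert series (1) for any good $\bar V_\bullet$ and any decreasing sequence of subspaces $L_j\subset\mathrm{Sym}^{r-1}U$ of dimensions $\gamma_j$ with $UL_1\subset\bar P$.*

*Proof.* An $r\times r$ determinant whose $i$-th row lies in $\bar V_i$ belongs to $\bar P$. Take $r-1$ columns in $K$ and one arbitrary column, and add all rows to the last. This shows $UL_1\subset\bar P$.

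Next take the lifts of $r-1$ columns in $K_j$ and of one column in $K_{j-1}\setminus K_j$, where $K_0=K$. The same row operation shows that their determinant has initial form a nonzero scalar multiple of $w_j\Delta(\cdot)$, whenever this minor is nonzero. So the limit contains the right side of (5).

Modulo $\bar PS$, that right side is $\bigoplus_jL_jw_j\,k[w_j,\dots,w_s]$. Its $j$-th summand accounts for the terms of (1) with $|x|=d-1+j$. The ideal $\bar PS$ accounts for the terms with $|x|<d$. This gives the Hilbert series, and hence equality. ∎

**Proposition 4.2.** *Suppose $c_1=n$. Then $H$ is singular in each of the following cases:*

*(a) $r=3$ and $(c_2,c_3)\ne(2,2),(n,n)$;*

*(b) $\mathbf c=(n,2,2,2)$ and $n\ge4$.*

*Proof.* Delete the point. By [R1] or Theorem 2(a), $H'$ is smooth and maps to the variety of tuples of linear spaces, those of equal dimension being unordered. Over the tuples of distinct spaces, label them $\Lambda_2,\dots,\Lambda_r$. This gives an irreducible variety $T'$, étale over $H'$ and proper over the labelled tuples.

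On $T'\times\mathbb P^n$, let $\mathcal J$ be the universal ideal. Put $\mathcal J'=\mathcal I_3$ in (a) and $\mathcal J'=\mathcal I_3\mathcal I_4$ in (b). Both define flat families, so (T4) gives $\mathcal I_2\mathcal J'\subset\mathcal J\subset\mathcal J'$. Let $\mathcal P$ be the blow-up of $\mathcal J'$. In (b), we restrict to the open set where the total spaces of $\Lambda_3,\Lambda_4$ meet transversally. Then $\mathcal P$ is smooth.

Let $\mathcal Y\subset\mathcal P$ be the open set where $\mathcal J$ generates the same invertible ideal as $\mathcal J'$. A point of $\mathcal Y$ over $(Z,p)$ gives a length-one quotient of $\mathcal I_Z$ at $p$. This defines a dominant morphism $\mathcal Y\to\tilde H\to H$.

Where $p\notin\Lambda_2$, we have $\mathcal J=\mathcal J'$ locally, so $\mathcal Y\to\tilde H$ is unramified. Also $p$ is not an associated point of $Z$, because the associated points of $\mathcal J'$ have codimension $c_3<n$ in (a) and at most $3<n$ in (b). By Lemma 1.1, $\mathcal Y\to H$ is unramified there.

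The locus $p\in\Lambda_2$ has codimension at least two in $\mathcal Y$, for two reasons. First, it is empty over a general $Z$, where $\mathcal J=\mathcal I_2\mathcal J'$. Second, it has dimension at most $n-1$ over every $Z$. In (b), this holds because $\Lambda_3\cap\Lambda_4$ has codimension at least three.

By (T1), it now suffices to find a curve in $\mathcal Y$ that is contracted in $H$.

(a) Choose distinct $V_2,V_3$ that vanish at a point $p$ and both contain independent forms $x,y$. Choose $w$ with $w(p)\ne0$, and deform $V_2$ by replacing $x$ with $x+tw$. The product ideal contains $(x+tw)y-yx=twy$. Lifting this curve to $T'$, we get a limit $Z$ with $wy\in\mathcal I_Z$.

So the map $\mathcal I_Z\otimes k(p)\to\mathcal I_3\otimes k(p)=V_3$ is nonzero. It is not surjective, since the support of $\mathcal J'/\mathcal J$ is closed and therefore contains all of $\Lambda_2$. The fibre of $\mathcal Y$ over $(Z,p)$ is thus a nonempty open subset of $\mathbb P^{c_3-1}$. It maps to $\tilde H$ by a linear projection with nonempty centre, which contracts curves.

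(b) Apply Lemma 4.1 to three general spaces of codimension two, with $d=3$. Here $K$ is spanned by three columns whose minors are $xy,xz,yz$ up to sign, for a suitable basis of $U$. So $L_1=kq$ for a nonzero conic $q\in\bar V_3\bar V_4$. The limit $Z$ has ideal $\bar I_2\bar I_3\bar I_4+(qw_1)$.

Let $p$ be the point where all coordinates except $w_1$ vanish. The equations of $\Lambda_3,\Lambda_4$ have independent differentials at $(Z,p)$. Three come from $\bar V_3+\bar V_4=U$. The fourth comes from the $\lambda$-orbit, along which the common form $x$ has lifts $x+t\alpha w_1+\cdots$ and $x+t\beta w_1+\cdots$ with $\alpha\ne\beta$.

So the fibre of $\mathcal P$ over $(Z,p)$ is $\mathbb P^1\times\mathbb P^1$. The image of $\mathcal I_Z$ in $\bar V_3\otimes\bar V_4$ is $kq$. Hence the complement of the curve $q=0$ lies in $\mathcal Y$, and it is contracted to a point. ∎

## 5. Unions without points

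**Proposition 5.1.** *Suppose $c_1<n$. If $r=3$ and $c_2\ge3$, or if $\mathbf c=(c,2,2,2)$, then $H$ is singular.*

We reduce to three basic configurations by torus actions, and then treat each one.

### Reduction to three cores

Write $W=W^0\oplus\langle z_1,\dots,z_h\rangle$, and give each $z_\alpha$ a *type*, which is a nonempty subset of $[r]$. For a general tuple $V^0_\bullet$ in $W^0$, called the *core*, put
$$V_i=V_i^0\oplus\langle z_\alpha:\ i\in\text{type of }z_\alpha\rangle .$$

**Lemma 5.2.** *These choices can be made so that $V_\bullet$ is good, has dimensions $\mathbf c$, and has one of the following cores.*

| Core | dimensions of $V^0_\bullet$ | $\dim W^0$ | $d$ (used below) |
|---|---|---|---|
| I | $(c,c,c)$, $c\ge3$ | $\ge2c-1$ | $2c-2$ |
| II | $(3,3,2)$ | $\ge5$ | $3$ |
| III | $(2,2,2,2)$ | $\ge4$ | $3$ |

*The type $\{3\}$ does not occur, and for core III only $\{1\}$ occurs. Types with several elements occur only if $V_a^0+V_b^0=W^0$ for all $a\ne b$.*

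*Proof.* For $(c,2,2,2)$, use core III and $c-2$ variables of type $\{1\}$. If $1\in A$, the sum $V_A$ is direct or equals $W$. Otherwise $\dim V_A\ge|A|+1$. So the tuple is good.

Let $r=3$ and $N\ge c_1+c_2-1$. Use core I with $c=c_3$ if $c_3\geq3$, and core II otherwise. Add the required numbers of variables of types $\{1\}$ and $\{2\}$. Pairwise intersections have dimension at most one, and the total sum is direct or equals $W$.

Let $r=3$ and $N<c_1+c_2-1$. Put $e=\min(c_3,3)$. Take the direct sum of a general triple of dimensions $(3,3,e)$ in a $5$-space and a general triple of dimensions $(c_1-3,c_2-3,c_3-e)$ in an $(N-5)$-space. Each pair either spans $W$ or meets in dimension at most one, and $V_1+V_2=W$. So the sum is good.

By the classification of triples of subspaces [G], the second triple is a direct sum of one-dimensional triples and of planes containing three distinct lines. Use the former as the variables $z_\alpha$. Their types meet $\{1,2\}$. Absorb the planes into the core; none occur if $e=2$. Since goodness is an open condition, we may then make the core general. ∎

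Write $W^0=U\oplus\langle w_1,\dots,w_s\rangle$, with $d=\dim U$ as in the table. Let $\mathcal S$ consist of $[r]$ and the sets $[r]\setminus\{i\}$ for which $\{i\}$ occurs as a type. For $A\in\mathcal S$, apply the construction of §4 to $(V_i^0)_{i\in A}$, obtaining spaces $L_j^A$. The relevant kernel $K^A\subset K$ consists of the columns supported in the rows $A$, and it carries the induced flag.

If $A\ne[r]$, then $\dim K^A=|A|$. In that case $L_1^A$ is a line, the later $L_j^A$ vanish, and the hypothesis of Lemma 4.1 holds. For $A=[r]$ we verify that hypothesis below.

Let $\Theta$ be the closure of the general data $(\bar V_\bullet,(L^A_j))$ in
$$\{\text{good tuples in }U\}\times(\text{a product of Grassmannians}).$$

**Lemma 5.3.** *If $H$ is smooth, so is $\Theta$.*

*Proof.* The map from good tuples to $H$ is étale at $V_\bullet$, by (T1). Our tuples are dense in a component of the fixed locus of the torus scaling the $z_\alpha$. Their images are therefore dense in a fixed component of $H$, which is smooth by (T2). Applying (T2) to $\lambda$ on that component, the closure $H_0$ of their $\lambda$-limits is smooth.

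Decompose $I_1\cdots I_r=\bigoplus_\omega\omega P_\omega$, where $\omega$ runs over the monomials in the $z_\alpha$. The ideal $P_\omega\subset\mathrm{Sym}\,W^0$ is the sum of the products $\prod_{i\notin B}I_i^0$. Here $B$ runs over the sets for which $\omega$ is divisible by a product $\prod_{i\in B}z_{\alpha(i)}$ with $i$ in the type of $z_{\alpha(i)}$.

If $\omega=1$, or if all its variables have one singleton type, then $P_\omega=\prod_{i\in A}I_i^0$ with $A\in\mathcal S$. Otherwise $r=3$, and $P_\omega$ is one of
$$\mathfrak mI_i^0,\quad \mathfrak m^2,\quad I_i^0,\quad \mathfrak m,\quad (1),$$
where $\mathfrak m=(W^0)$. This uses $I_a^0+I_b^0=\mathfrak m$ whenever a type has several elements. The limits of these last ideals depend only on $\bar V_\bullet$.

So Lemma 4.1 gives the limit in terms of the data. By (T4), its formula defines a flat family over all of $\Theta$, and hence a dominant morphism $\Theta\to H_0$.

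This morphism is unramified. For $l\gg0$, the coefficients of $w_j^l$ in the ideal recover $\bar P$ and $L_j$, also in families. Those of $z_\alpha w_j^l$, for $z_\alpha$ of singleton type, recover the other $L_j^A$. Finally, $\bar P$ recovers $\bar V_\bullet$ to first order, since the nonempty spaces $V(\bar V_i)$ are disjoint. Apply (T1). ∎

It remains to show that $\Theta$ is singular for each core.

### Core I

Here $\dim K=c+2$ and $\gamma_j=\binom{c+2-j}2$ for $j\le c$, with $\gamma_j=0$ for $j>c$. The three planes $K^{ab}\cong\bar V_a\cap\bar V_b$ meet pairwise in zero. Let $\omega_{ab}$ span $\bigwedge^2K^{ab}$. These three elements span a three-dimensional space $\Omega\subset\ker\Delta$.

Consider the following good tuple in the space with basis $x,p,q,\rho$ and $a_i,b_i$ $(1\le i\le c-3)$:
$$\bar V_1=\langle x,p,q,a_i\rangle,\quad\bar V_2=\langle x,p,\rho,b_i\rangle,\quad\bar V_3=\langle x,q,\rho,a_i+b_i\rangle.\tag{6}$$
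Recording only the first two rows, a basis of $K$ is
$$(x,0),\ (0,x),\ (p,-p),\ (q,0),\ (0,\rho),\ (a_i,b_i).$$
Its minors span the independent quadrics
$$x^2,\ xp,\ xq,\ x\rho,\ pq,\ p\rho,\ q\rho;\qquad xa_i,\ xb_i,\ p(a_i+b_i),\ qb_i,\ \rho a_i;\qquad a_ib_j-a_jb_i .$$
There are $\binom{c+2}2-3$ of them, so $\ker\Delta=\Omega$. We restrict to the open set of good tuples with $\ker\Delta=\Omega$ and $\dim(\bar V_1\cap\bar V_2\cap\bar V_3)\le1$.

Let $\mathcal Y$ parametrize such a tuple together with:

- lines $l_{ab}\subset K^{ab}$ spanning a three-dimensional space $\mathcal R$, with $\mathcal R\cap K^{13}=l_{13}$ and $\mathcal R\cap K^{23}=l_{23}$;
- a flag $(K_j)_{1\le j\le\min(s,c)}$, with $K_j$ of codimension $j$ in $K$ and $\mathcal R\subset K_1$.

If $s\ge2$, we also require
$$K_2\cap K^{13}=K_2\cap K^{23}=0,\qquad \Omega\cap\textstyle\bigwedge^2K_2=0 .$$
The variety $\mathcal Y$ is open in a tower of Grassmann bundles, so it is smooth and irreducible. Put
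$$\tilde L=\textstyle\bigwedge^2K_1+\mathcal R\wedge K,\qquad L_1=\Delta(\tilde L),\qquad L_j=\Delta(\bigwedge^2K_j)\quad(j\ge2).$$
The space $\tilde L$ contains $\Omega$ and has dimension $\binom{c+1}2+3$. If $c=3$ and $s=1$, then $\tilde L=\mathcal R\wedge K$, and we omit $K_1$ from the data.

For a general flag, $l_{ab}=K_1\cap K^{ab}$ and $\tilde L=\bigwedge^2K_1\oplus\Omega$. So the hypothesis of Lemma 4.1 holds. The spaces $L_j$, together with $l_{13}$ and $l_{23}$ when required, define a dominant morphism $\mathcal Y\to\Theta$.

**Claim.** *This morphism is ramified exactly where $K^{12}\subset\mathcal R$.*

Take a tangent vector that it kills. The tuple $\bar V_\bullet$ and the space $\tilde L$ are constant. The annihilator of $\tilde L$ is $K_1^\perp\wedge\mathcal R^\perp$. This determines $\mathcal R$, and also $K_1$ if $c\ge4$. The same holds to first order, since an injective equivariant map from a flag variety is an embedding. Hence $l_{13}$ and $l_{23}$ are constant too.

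Suppose $s\ge2$, and let $\eta:K_2\to K/K_2$ be the variation of $K_2$. The image of the induced map $\bigwedge^2K_2\to K_2\otimes K/K_2$ lies in the image of $\Omega$ in $\bigwedge^2K/\bigwedge^2K_2$. It has dimension at most two, because $\omega_{13}\notin K_2\wedge K$.

- If $\eta$ has rank two, this image has dimension at least three, which is impossible.
- If $\eta$ has rank one, the image has dimension $c-1\ge2$. It lies in $\bigwedge^2K'/\bigwedge^2K_2$ for a hyperplane $K'\supset K_2$. So $\dim(\Omega\cap\bigwedge^2K')\ge2$. This is also impossible, since contraction with the equation of $K'$ sends $\omega_{13},\omega_{23}$ to independent vectors.

So $K_2$ is constant, and so is $K_1=K_2+l_{13}$. The later $K_j$ are constant because $\Delta$ is injective on $\bigwedge^2K_2$. Thus only $l_{12}$ can move, and it moves inside $\mathcal R\cap K^{12}$. Conversely, any such motion is killed. This proves the claim.

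The condition $K^{12}\subset\mathcal R$ means that $l_{13},l_{23}$ are spanned by $(x',0),(0,x')$ for some $x'\in\bar V_1\cap\bar V_2\cap\bar V_3$. Given the tuple, this determines both lines. So the ramification locus has codimension at least two.

It is also nonempty. Take the tuple (6), with
$$l_{13}=k(x,0),\qquad l_{23}=k(0,x),\qquad l_{12}=k(p,-p),$$
and a general flag with $K_1\supset\mathcal R$. Then $\Omega\cap\bigwedge^2K_1=k\omega_{12}$, and all the open conditions hold. By (T1), $\Theta$ is singular.

### Secant lines

For the remaining cores we use one observation. Let $D$ be a smooth projectively embedded surface cut out by quadrics, and let $\ell\subset D$ be a line with $\ell^2<0$. Let $\mathrm{Sec}(D)$ be the variety of secant lines in the Grassmannian.

The map $D^{[2]}\to\mathrm{Sec}(D)$ is injective over lines not contained in $D$. The line $\ell$ is isolated among the lines of $D$. So near $\ell^{[2]}\cong\mathbb P^2$, the map contracts $\ell^{[2]}$, which has codimension two, and is injective elsewhere. By Zariski's main theorem and (T1), $\mathrm{Sec}(D)$ is singular.

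The same proof applies to the closure of the graph of any rational map on $\mathrm{Sec}(D)$ whose pullback is regular near $\ell^{[2]}$ and constant on it.

### Core II

Here $\bar V_1=\bar V_2=U$, and $\bar V_3$ defines a point $p\in\mathbb P^2$. We have $s\ge2$ and $(\gamma_1,\gamma_2,\gamma_3)=(5,3,1)$. By homogeneity, it suffices to show that the fibre of $\Theta$ over $p$ is singular.

For general $K_1$, the space $L_1$ consists of all conics through $p$. To check this, let $U=\langle x,y,z\rangle$ and $\bar V_3=\langle x,y\rangle$. The columns with (third, second) entries $(x,0),(0,y),(0,z),(y,x)$ already give five independent minors.

The space $L_2$ is the net of conics through three points $p,q,q'$. By the Hilbert–Burch theorem, a general pair $q,q'$ occurs. Indeed, a combination of the rows of the corresponding $2\times3$ matrix vanishes at $p$, and we may take it as the third row.

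So the spaces $L_2$ sweep out a dense subset of $\mathrm{Sec}(D)$, where $D=\mathrm{Bl}_p\mathbb P^2\subset\mathbb P^4$ is the cubic scroll. This variety is singular, by the observation applied to the exceptional line. If $s\ge3$, then $L_3$ is a general line in $L_2$.

The lines $L_1^{13},L_1^{23}\subset\bar V_3$ vary independently of these data. To see this, let $k^2\otimes\bar V_3\subset K$ be the space of columns with all entries in $\bar V_3$. The hyperplane $K_1$ cuts out a nondegenerate bilinear form on it, giving an isomorphism $\mathbb P^1\to\mathbb P(\bar V_3)$. The two lines are the images of the points "row 2 $=0$" and "row 1 $=0$".

Row operations that fix the third row and keep the sum zero preserve $K$ and all the $L_j$. They act $2$-transitively on the complement of "row 3 $=0$" in $\mathbb P^1$. This proves the independence.

The fibre of $\Theta$ is therefore $\mathrm{Sec}(D)$, or a $\mathbb P^2$-bundle over it, times at most two copies of $\mathbb P^1$. So it is singular.

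### Core III

Here $(\gamma_1,\gamma_2)=(4,1)$. By homogeneity, fix four general points $p_1,\dots,p_4\in\mathbb P^2$. The space $L_1$ is spanned by the maximal minors of a $3\times4$ matrix. It is the space of cubics through $p_1,\dots,p_4$ and two further points $q,q'$.

A general pair $q,q'$ occurs. By Hilbert–Burch, six general points come from a general $3\times4$ matrix, that is, from a general $\mathbb P^4$-section of the Segre variety $\mathbb P^2\times\mathbb P^2$. Such a section is spanned by five general points of the Segre variety. So the row combinations vanishing at four of the six points are in general position. After scaling, they can serve as our four rows with sum zero.

Thus the spaces $L_1$ sweep out a dense subset of $\mathrm{Sec}(D)$, where $D\subset\mathbb P^5$ is the quintic del Pezzo surface obtained by blowing up the $p_i$. If $s\ge2$, then $L_2$ is a general line in $L_1$, which only contributes a projective bundle.

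The only other possible datum is the conic $C$ spanning $L_1^{234}$. It passes through $p_2,p_3,p_4$. Take two columns in $K_1\cap K^{234}$ and a third column in $K_1$, and expand their minor along the first row. This gives $\bar V_1C\subset L_1$. So $C$ also passes through $q$ and $q'$.

The conics through $p_2,p_3,p_4$ define a morphism $D\to\mathbb P^2$ that maps the exceptional line $\ell$ over $p_2$ isomorphically onto a line. Hence $C$ is regular near $\ell^{[2]}\subset D^{[2]}$ and constant on $\ell^{[2]}$. By the observation on secant lines, $\Theta$ is singular, whether or not $C$ is part of the data.

This completes the proof of Proposition 5.1. ∎

## 6. Proof of Theorem 1

Cases 1–3 are smooth by the known results in the introduction. Case 4 is Theorem 2.

Conversely, suppose that $n\ge3$, $r\ge3$ and $H$ is smooth.

Let $r=3$. If $c_2=2$, then $c_1\ne3$ by Theorem 2(c). If $c_2\ge3$, then $c_1=n$ by Proposition 5.1, and so $\mathbf c=(n,n,n)$ by Proposition 4.2(a).

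It remains to exclude $r\ge4$. By Lemma 1.1(b), we may assume $r=4$, and every sub-triple of $\mathbf c$ is $(n,n,n)$ or $(c,2,2)$ with $c\ne3$. This leaves two possibilities.

- $\mathbf c=(c,2,2,2)$ with $c\neq3$. This is excluded by Proposition 5.1 if $c<n$, and by Proposition 4.2(b) if $c=n$.
- $\mathbf c=(n,n,n,n)$. Let a torus scale $n-3$ of the coordinates. As in Lemma 5.3, $H(3,3,3,3;3)$ is a component of its fixed locus, so it would be smooth. But near the square of a maximal ideal it is the product of $\mathbb A^3$ and the cone over $\mathrm{Gr}(2,6)$ [K].

Both possibilities are excluded, and the theorem follows. ∎
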